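\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cov}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\De}{D_{ext}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\img}{\mathrm{i}}

\title{Optimal bounds for boundary effects in PDE-based sampling of Whittle--Mat\'ern random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian field with Mat\'ern covariance $\sigma^2\M_\nu(\kappa|x-y|)$ can be sampled approximately by solving a stochastic PDE on an extended domain, whose artificial boundary keeps a distance $\delta/2$ from the region of interest.
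Khristenko, Scarabosio, Swierczynski, Ullmann and Wohlmuth bounded the resulting covariance error for boxes with Dirichlet, Neumann or periodic conditions.
We determine the exact worst case of this error over all open extended domains and all boundary conditions with a nonnegative heat kernel, including Robin and mixed conditions.
For every dimension $d$ and all $\nu,\kappa,\delta>0$, it equals the variance error at the center of a Neumann ball of diameter $\delta$.
For large windows this is $2\sqrt\pi\,\Gamma(d/2)^{-1}(\kappa\delta/2)^{(d-1)/2}\sigma^2\M_\nu(\kappa\delta)$ to leading order.
For arbitrary nonnegative self-adjoint boundary conditions the bound holds with a factor $3/2$, which is sharp for $d=1$.
On boxes we lower the known bound, extend it to Robin conditions, and identify a Robin coefficient that gains a factor $(\kappa\delta)^{-2}$.
\end{abstract}

\section{Introduction}

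Gaussian random fields with Mat\'ern covariance serve as models for uncertain coefficients, as priors in inverse problems, and as latent fields in spatial statistics.
Samples can be produced by factorizing a covariance matrix, by truncating a Karhunen--Lo\`eve expansion or, on uniform grids, by circulant embedding \cite{DN}.
On unstructured meshes it is common to solve Whittle's stochastic partial differential equation (SPDE) \cite{Whittle} by finite elements, following Lindgren, Rue and Lindstr\"om \cite{LRL}.
That equation lives on $\R^d$.
The \emph{window technique} replaces $\R^d$ by an extended domain $\De$, whose boundary has distance at least $\delta/2$ from the domain of interest $D$, and imposes an artificial boundary condition there.
The window should be as small as the resulting error in the covariance permits.

Khristenko et al.\ \cite[Thm.~3.2]{KSSUW} analyzed this error for a cube of side $\ell+\delta$ in dimension $d\le3$, with Dirichlet, Neumann or periodic conditions.
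In terms of the unit Mat\'ern function $\M_\nu$, they bounded its maximum norm by
\begin{equation}\label{eq:old}
(2^d-1)\Big(1+\frac{2^d d!\,f(\ell)}{(1-f(\ell))^d}\Big)\,\sigma^2\M_\nu(\kappa\delta),
\qquad f(\ell)=\M_{\max(\nu,1/2)}(\kappa\ell).
\end{equation}
Their proof sums over mirror images and is therefore tied to boxes.
Robin conditions, used in \cite{Roininen,DS} and later in \cite{Ricketts}, performed best in most of their experiments, and they left the analysis of this case open.
Kutri and Scheichl \cite{KS} have since shown that on boxes the window can be avoided by averaging several Dirichlet and Neumann solutions.

On general domains the question is related to Kac's principle of not feeling the boundary, because the covariance is a time average of the heat kernel.
Quantitative forms of this principle for Dirichlet conditions are due to van den Berg \cite{vdB}.
For Neumann conditions on smooth domains, Kendall \cite{Kendall} showed that the heat kernel at $(x,x)$ is at most that of an inscribed ball centered at $x$; the convex case is due to Chavel \cite{Chavel}.
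Frank and Larson \cite[Thms.~1.3 and 1.4]{FL} give diagonal Neumann estimates on extension domains and convex sets, with an arbitrarily small loss in the exponent.
The closest result to ours is that of Li and Strohmaier \cite[Thm.~1.1]{LS}, which covers all nonnegative self-adjoint boundary conditions.
For two points at distance $R$ from the boundary and $t\le R^2/2$, it bounds the heat kernel error by a multiple of $t^{1/2-2\lceil(d+1)/2\rceil}e^{-R^2/t}$.

In this paper we find the optimal bound.
Among all open sets, all boundary conditions with a nonnegative heat kernel, and all pairs of points at distance at least $R$ from the boundary, the heat kernel error is largest at the center of the Neumann ball of radius $R$.
This holds for every $t>0$.
In particular, the correct power in the estimate of \cite{LS} for such points is $t^{1/2-d}$.
Integration in time gives our main result, Theorem~\ref{thm:main}, which is the exact worst-case covariance error for every $d$, $\nu$, $\kappa$ and $\delta$.
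For large windows it exceeds $\sigma^2\M_\nu(\kappa\delta)$ by a factor of order $(\kappa\delta)^{(d-1)/2}$.
Thus the exponential rate in \eqref{eq:old} is universal, but for $d\ge2$ no bound of the form \eqref{eq:old} holds on all convex domains.
On boxes we prove a bound that is smaller than \eqref{eq:old} for all parameters and covers Robin conditions, and we determine the asymptotic error for every constant Robin coefficient.

Two ingredients are borrowed.
One is finite propagation speed \cite{CGT}, in the form used in \cite{LS}.
The other is one-sided approximation by entire functions that interpolate at Bessel zeros, as developed by Holt and Vaaler \cite{HV} and by Carneiro and Littmann \cite{CL}, who also treat the Gaussian.
We apply this idea to the resolvent, where the approximants are elementary.
The step that preserves the optimal constant off the diagonal is Lemma~\ref{lem:PQ}.

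Section~\ref{sect:form} formulates the problem and compares the resolvents on $\De$ and on $\R^d$.
Section~\ref{sect:main} contains the main result.
Boxes, Robin conditions and anisotropic covariances are the subject of Section~\ref{sect:ext}, and Section~\ref{sect:concl} concludes.
Two auxiliary lemmas are proved in the appendix.

\section{PDE-based sampling}\label{sect:form}

Let $d\ge1$ and $\sigma,\kappa,\nu>0$.
The Mat\'ern covariance is $\cov(x,y)=\cov(|x-y|)$, where $|\cdot|$ is the Euclidean norm,
\[
\cov(r)=\sigma^2\M_\nu(\kappa r),\qquad \M_\nu(r)=\frac{r^\nu K_\nu(r)}{2^{\nu-1}\Gamma(\nu)},
\]
and $J_\nu,I_\nu,K_\nu$ denote the usual Bessel functions \cite{Watson}.
We write $\Ball_R(x)$ for the open ball of radius $R$ about $x$, $\Ball_R=\Ball_R(0)$, and $\omega=2\pi^{d/2}/\Gamma(d/2)$ for the area of the unit sphere.

\subsection{Formulation on the full space}
A centered Gaussian field with covariance $\cov$ solves \cite{Whittle,LRL}
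\begin{equation}\label{eq:spde}
(\mathcal I-\kappa^{-2}\Delta)^{\alpha/2}u=\eta\dot W\quad\text{in }\R^d,\qquad
\alpha=\nu+\frac d2,\qquad \eta^2=\sigma^2\frac{(4\pi)^{d/2}\Gamma(\alpha)}{\kappa^d\Gamma(\nu)},
\end{equation}
with white noise $\dot W$.
Introduce the free heat kernel and a positive weight,
\[
p_0(t,r)=(4\pi t)^{-d/2}e^{-r^2/(4t)},\qquad w(t)=\frac{\eta^2\kappa^{2\alpha}}{\Gamma(\alpha)}\,t^{\alpha-1}e^{-\kappa^2t}.
\]
The Gamma integral and \cite[\S6.22 (15)]{Watson} give
\begin{equation}\label{eq:subord}
\eta^2(1+\kappa^{-2}\lambda)^{-\alpha}=\int_0^\infty w(t)e^{-t\lambda}\dd t\quad(\lambda\ge0),\qquad
\cov(r)=\int_0^\infty w(t)p_0(t,r)\dd t .
\end{equation}

\subsection{Formulation on an extended domain}
Let $\De\subset\R^d$ be open.
It need not be bounded, connected or regular.

\begin{definition}
An \emph{admissible} boundary condition is a nonnegative self-adjoint operator $H$ in the real space $L^2(\De)$ that extends $-\Delta$ on $C_c^\infty(\De)$.
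It is called \emph{positive} if, in addition, $e^{-tH}$ maps nonnegative functions to nonnegative functions for all $t>0$.
\end{definition}

Dirichlet and Neumann conditions on any open set are positive, and so are periodic conditions on a box.
On a bounded Lipschitz domain, the Robin condition $\partial_nu+\beta u=0$ with measurable $\beta:\partial\De\to[0,\infty]$ is defined by the form $\int_{\De}|\nabla u|^2+\int_{\partial\De}\beta u^2$, on those $u\in H^1(\De)$ for which it is finite.
It includes mixed Dirichlet--Neumann conditions.
Its heat kernel lies between the Dirichlet and the Neumann heat kernel \cite{AW}, so it is positive as well.

Let $H$ be admissible.
By interior regularity, $e^{-tH}$ has a smooth symmetric kernel $p_H(t,x,y)$ on $(0,\infty)\times\De\times\De$, which solves the heat equation in each space variable.
If $-\Delta$ is replaced by $H$ in \eqref{eq:spde}, the solution has covariance operator $\eta^2(\mathcal I+\kappa^{-2}H)^{-\alpha}$.
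By \eqref{eq:subord}, its kernel $\cov_H$ satisfies
\begin{equation}\label{eq:errint}
\cov_H(x,y)-\cov(x,y)=\int_0^\infty w(t)E_H(t,x,y)\dd t,\qquad E_H(t,x,y):=p_H(t,x,y)-p_0(t,|x-y|).
\end{equation}
Corollary~\ref{cor:heat} below shows that this integral converges locally uniformly, so $\cov_H$ is continuous.
For a set $D\subset\De$ we study
\[
\|\cov_H-\cov\|_\infty:=\sup_{x,y\in D}|\cov_H(x,y)-\cov(x,y)|.
\]

The reference case is the Neumann Laplacian $N_R$ on $\Ball_R$.
We set
\[
e_R(t):=E_{N_R}(t,0,0),\qquad \Err(\delta):=\cov_{N_{\delta/2}}(0,0)-\sigma^2=\int_0^\infty w(t)\,e_{\delta/2}(t)\dd t .
\]

\subsection{The resolvent on the extended domain}
We take Laplace transforms in time, with variable $s=\mu^2$, $\mu>0$.
For functions of $s$ we write $f\preceq g$ if $g-f$ is completely monotone, that is, if it is the Laplace transform of a nonnegative measure on $[0,\infty)$.
Completely monotone functions are closed under sums, products, pointwise limits and convergent integrals against nonnegative measures \cite[Ch.~1]{SSV}.
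If $f$ and $g$ are the transforms of two continuous functions, then $f\preceq g$ is equivalent to the pointwise inequality between these functions, by uniqueness of the Laplace transform.

Define
\[
A(\lambda)=\Gamma(d/2)(2/\lambda)^{d/2-1}J_{d/2-1}(\lambda),\qquad B=-A',\qquad a(\lambda)=A(\img\lambda),\qquad b=a'.
\]
For $d=1$ these are $\cos$, $\sin$, $\cosh$ and $\sinh$.
All four are entire of exponential type $1$, $A$ is even, $B$ is odd, and $B(\img\lambda)=\img b(\lambda)$.
On $(0,\infty)$, $A$ and $B$ are $O(\lambda^{(1-d)/2})$, while $a$ and $b$ are positive, increasing and grow exponentially.
Bessel's equation reads
\begin{equation}\label{eq:ode}
B'=A-\frac{d-1}{\lambda}B,\qquad b'=a-\frac{d-1}{\lambda}b.
\end{equation}
We abbreviate $a_r=a(\mu r)$ and $b_r=b(\mu r)$, and regard them as functions of $s$.
For fixed $R>0$ let
\[
\widehat P(\lambda)=\frac{B(R\lambda)^2}{b_R^2\,(s+\lambda^2)},\qquad
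\widehat Q(\lambda)=\frac{A(R\lambda)^2}{a_R^2\,(s+\lambda^2)} .
\]
Both are $O(\lambda^{-d-1})$.
Hence $P(z)=(2\pi)^{-d}\int_{\R^d}\widehat P(|\xi|)e^{\img\xi\cdot z}\dd\xi$ and the analogous function $Q(z)$ are continuous and radial.
Their dependence on $s$ is suppressed in the notation.

Let $H_0=-\Delta$ in $L^2(\R^d)$, and let $F_H(x,y)$ be the difference of the distributional kernels of $(s+H)^{-1}$ and $(s+H_0)^{-1}$ on $\De\times\De$.
It is symmetric and satisfies $(2s-\Delta_x-\Delta_y)F_H=0$, so it is smooth.
Finally, put
\[
U_R=\{x\in\De:\operatorname{dist}(x,\R^d\setminus\De)>R\}.
\]

\begin{theorem}\label{thm:sandwich}
Let $H$ be admissible, $x_1,\dots,x_n\in U_R$ and $c_1,\dots,c_n\in\R$. Then
\[
-\sum_{i,j}c_ic_jQ(x_i-x_j)\ \preceq\ \sum_{i,j}c_ic_jF_H(x_i,x_j)\ \preceq\ \sum_{i,j}c_ic_jP(x_i-x_j).
\]
\end{theorem}

\begin{proof}
Let $\varphi\in C_c^\infty(U_R)$.
For $|\tau|\le R$ the free wave $\cos(\tau\sqrt{H_0})\varphi$ is smooth and supported in a fixed compact subset of $\De$.
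It therefore solves $u''+Hu=0$, and by uniqueness it equals $\cos(\tau\sqrt H)\varphi$.
Since $\langle\varphi,\cos(2\tau\sqrt H)\varphi\rangle=2\|\cos(\tau\sqrt H)\varphi\|^2-\|\varphi\|^2$, and likewise for $H_0$, we obtain
\begin{equation}\label{eq:wave}
\langle\varphi,\cos(\tau\sqrt H)\varphi\rangle=\langle\varphi,\cos(\tau\sqrt{H_0})\varphi\rangle,\qquad|\tau|\le2R .
\end{equation}

Consider $f_+(\lambda)=(s+\lambda^2)^{-1}+\widehat P(\lambda)$ and $f_-(\lambda)=(s+\lambda^2)^{-1}-\widehat Q(\lambda)$.
The poles at $\lambda=\pm\img\mu$ cancel, because $B(\pm\img\mu R)^2=-b_R^2$ and $A(\pm\img\mu R)^2=a_R^2$.
Thus $f_\pm$ are even entire functions of exponential type $2R$, bounded and integrable on $\R$.
By the Paley--Wiener theorem, $f_\pm(\lambda)=\int_0^{2R}\phi_\pm(\tau)\cos(\tau\lambda)\dd\tau$ with continuous $\phi_\pm$.
Hence \eqref{eq:wave} gives $\langle\varphi,f_\pm(\sqrt H)\varphi\rangle=\langle\varphi,f_\pm(\sqrt{H_0})\varphi\rangle$, which we rearrange as
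\begin{align*}
\iint\varphi(x)\varphi(y)\big[P(x-y)-F_H(x,y)\big]\dd x\dd y&=\langle\varphi,\widehat P(\sqrt H)\varphi\rangle,\\
\iint\varphi(x)\varphi(y)\big[Q(x-y)+F_H(x,y)\big]\dd x\dd y&=\langle\varphi,\widehat Q(\sqrt H)\varphi\rangle .
\end{align*}
By Lemma~\ref{lem:cm}, $\widehat P(\lambda)\succeq0$ and $\widehat Q(\lambda)\succeq0$ for each $\lambda\ge0$.
By the spectral theorem, both right-hand sides are then $\succeq0$.
Now take for $\varphi$ a mollification of the measure with masses $c_j$ at the points $x_j$, and pass to the limit.
\end{proof}

\section{Error estimate for the covariance on the extended domain}\label{sect:main}

To pass from the quadratic forms in Theorem~\ref{thm:sandwich} to a single off-diagonal value without loss, we need to know that $P-Q$ is largest at the origin in the order $\preceq$.

\begin{lemma}\label{lem:PQ}
$P(0)$ is the Laplace transform of $e_R$, and $0\preceq Q(0)\preceq P(0)$. For all $z\in\R^d$,
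\begin{equation}\label{eq:PQ}
-P(0)\ \preceq\ P(z)-Q(z)\ \preceq\ P(0)-Q(0).
\end{equation}
\end{lemma}

\begin{proof}
We first derive integral representations by varying the radius. From \eqref{eq:ode},
\begin{align*}
\partial_r\frac{B(r\lambda)}{b_r}&=-\frac{\mu B(r\lambda)a_r-\lambda A(r\lambda)b_r}{b_r^2}
=-\frac{s+\lambda^2}{r^{d-1}b_r^2}\int_0^rB(\rho\lambda)\,b_\rho\,\rho^{d-1}\dd\rho,\\
\partial_r\frac{A(r\lambda)}{a_r}&=-\frac{\mu A(r\lambda)b_r+\lambda B(r\lambda)a_r}{a_r^2}
=-\frac{s+\lambda^2}{r^{d-1}a_r^2}\int_0^rA(\rho\lambda)\,a_\rho\,\rho^{d-1}\dd\rho .
\end{align*}
The second equality in each line is checked by differentiating $r^{d-1}$ times the numerator.
Both quotients on the left tend to zero as $r\to\infty$.
Integrating the derivatives of their squares therefore gives
\begin{equation}\label{eq:Phat}
\widehat P(\lambda)=\int_R^\infty\frac{2}{r^{d-1}b_r^3}\int_0^rB(r\lambda)B(\rho\lambda)\,b_\rho\,\rho^{d-1}\dd\rho\dd r,
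\end{equation}
and the same formula for $\widehat Q$ with $A,a$ in place of $B,b$.

Let $\mathrm d\theta$ be the uniform probability measure on the unit sphere.
We have $\int e^{-\img\theta\cdot\xi}\dd\theta=A(|\xi|)$ and, by differentiation, $\int\theta e^{-\img\theta\cdot\xi}\dd\theta=-\img B(|\xi|)\xi/|\xi|$. Thus
\begin{align*}
B(r|\xi|)B(\rho|\xi|)&=\iint(\theta\cdot\theta')\,e^{-\img(r\theta-\rho\theta')\cdot\xi}\dd\theta\dd\theta',\\
A(r|\xi|)A(\rho|\xi|)&=\iint e^{-\img(r\theta-\rho\theta')\cdot\xi}\dd\theta\dd\theta'.
\end{align*}
We insert this in \eqref{eq:Phat} and replace the variable $\rho\theta'\in\Ball_r$ by $z=r\theta-\rho\theta'$, so that $\rho^{d-1}\dd\rho\dd\theta'=\omega^{-1}\dd z$.
All integrals converge absolutely.
Uniqueness of the Fourier transform yields
\begin{equation}\label{eq:rep}
P(z)=\frac2\omega\int_R^\infty\!\int_{\Sigma_r}\gamma\,\frac{b_\rho}{b_r^3}\dd\theta\,\frac{\mathrm dr}{r^{d-1}},\qquad
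Q(z)=\frac2\omega\int_R^\infty\!\int_{\Sigma_r}\frac{a_\rho}{a_r^3}\dd\theta\,\frac{\mathrm dr}{r^{d-1}},
\end{equation}
where now
\[
\rho=|r\theta-z|,\qquad\gamma=\frac{\theta\cdot(r\theta-z)}{\rho}\in[-1,1],\qquad
\Sigma_r=\{\theta:\rho<r\}=\{\theta:2r\,\theta\cdot z>|z|^2\}.
\]
This holds for almost every $z$.
It extends to every $z\ne0$, since the right-hand sides are continuous there by dominated convergence.
The cap $\Sigma_r$ has measure at most $1/2$, and it increases to a hemisphere as $z\to0$ along a ray.
In that limit,
\begin{equation}\label{eq:P0}
P(0)=\frac1\omega\int_R^\infty\frac{\mathrm dr}{r^{d-1}b_r^2},\qquad
Q(0)=\frac1\omega\int_R^\infty\frac{\mathrm dr}{r^{d-1}a_r^2}.
\end{equation}
The first two assertions now follow from Lemmas~\ref{lem:ball}(i) and \ref{lem:cm}.
They imply \eqref{eq:PQ} for $z=0$, so let $z\neq0$.

For the upper bound, Lemma~\ref{lem:cm} gives, on $\Sigma_r$,
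\[
\gamma\frac{b_\rho}{b_r^3}-\frac{a_\rho}{a_r^3}
\ \preceq\ \frac{b_\rho}{b_r}\,b_r^{-2}-\frac{a_\rho}{a_r}\,a_r^{-2}
\ \preceq\ \frac{a_\rho}{a_r}\big(b_r^{-2}-a_r^{-2}\big)
\ \preceq\ b_r^{-2}-a_r^{-2}.
\]
The last function is $\succeq0$, and $\Sigma_r$ has measure at most $1/2$.
Comparing \eqref{eq:rep} with \eqref{eq:P0} proves $P(z)-Q(z)\preceq P(0)-Q(0)$.

For the lower bound, assume first that $d\ge2$.
By Lemma~\ref{lem:cm}, both $a_\rho/a_r^3$ and $b_\rho/b_r^3$ are $\succeq0$ and $\preceq(a_\rho/a_r)b_r^{-2}\preceq b_r^{-2}$. Hence
\[
\frac{a_\rho}{a_r^3}-\gamma\frac{b_\rho}{b_r^3}\ \preceq\ (1+\mathbf 1_{\{\gamma<0\}})\,b_r^{-2}.
\]
Choose coordinates with $z=(r\zeta,0,\dots,0)$, $\zeta>0$.
Then $\Sigma_r=\{\theta_1>\zeta/2\}$ and $\{\gamma<0\}=\{\theta_1>1/\zeta\}$.
Since $\zeta^2/4+\zeta^{-2}\ge1$, the four caps $\{\pm\theta_1>\zeta/2\}$ and $\{\pm\theta_2>1/\zeta\}$ are disjoint.
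So the measures of $\Sigma_r$ and $\{\gamma<0\}$ add up to at most $1/2$, and $Q(z)-P(z)\preceq P(0)$ follows.

For $d=1$ put $\delta=2R$ and $G(z)=e^{-\mu|z|}/(2\mu)$.
This is the transform of $p_0(\cdot,|z|)$, so $G(z')\preceq G(z)$ whenever $|z'|\ge|z|$.
The definitions give
\[
P(z)=\frac{2G(z)-G(z+\delta)-G(z-\delta)}{4\sinh^2(\mu R)},\qquad
Q(z)=\frac{2G(z)+G(z+\delta)+G(z-\delta)}{4\cosh^2(\mu R)} .
\]
In particular $P(0)=2\sum_{k\ge1}G(k\delta)\succeq2G(\delta)$.
For $z\ge\delta$ we find $Q(z)-P(z)=2G(z)\preceq2G(\delta)$.
For $0\le z\le\delta$, expansion in powers of $e^{-\mu\delta}$ gives
\[
Q(z)-P(z)=2G(2\delta-z)-2\sum_{n=2,4,\dots}(n+1)\big[G(n\delta+z)-G((n+2)\delta-z)\big]\preceq2G(\delta).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:heat}
Let $H$ be admissible, and let $x,y$ have distance at least $R$ from $\R^d\setminus\De$. Then, for all $t>0$,
\begin{equation}\label{eq:heat}
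-\tfrac32\,e_R(t)\le E_H(t,x,y)\le e_R(t).
\end{equation}
If $H$ is positive, then $|E_H(t,x,y)|\le e_R(t)$.
\end{corollary}

\begin{proof}
Since $e_R(t)=R^{-d}e_1(t/R^2)$ is continuous in $R$, we may assume $x,y\in U_R$.
Put $z=x-y$.
Apply Theorem~\ref{thm:sandwich} to the points $x,y$ with coefficients $(1,1)$ and $(1,-1)$, and subtract. This gives
\[
P(z)-Q(z)-P(0)-Q(0)\ \preceq\ 2F_H(x,y)\ \preceq\ P(z)-Q(z)+P(0)+Q(0).
\]
By Lemma~\ref{lem:PQ}, $-\frac32P(0)\preceq F_H(x,y)\preceq P(0)$.
Integrate this against $\varphi(x)\psi(y)$, where $\varphi,\psi\in C_c^\infty(U_R)$ are nonnegative with unit integral.
The middle term becomes the Laplace transform of the bounded continuous function $t\mapsto\iint\varphi(x)\psi(y)E_H(t,x,y)\dd x\dd y$.
That function therefore lies between $-\frac32e_R$ and $e_R$.
Concentrating $\varphi$ and $\psi$ at points proves \eqref{eq:heat}.

Now let $H$ be positive, and let $V=\Ball_R(x)\cup\Ball_R(y)$.
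Its closure is a compact subset of $\De$.
The function $u(t,x')=-E_H(t,x',y)$ solves the heat equation.
It tends to zero uniformly on $\overline V$ as $t\to0$, by \eqref{eq:heat} with a smaller radius.
On $\partial V$ we have $|x'-y|\ge R$ and $p_H\ge0$, so $u(t,x')\le p_0(t,R)$.
By the maximum principle,
\[
u(t,x')\le\sup_{0<t'\le t}p_0(t',R)\qquad\text{for all }x'\in\overline V.
\]
Lemma~\ref{lem:ball}(ii) then shows that $u(t,x')\le E_{N_R}(t,x'-x,0)$ for $x'\in\partial\Ball_R(x)$.
Both sides solve the heat equation in $\Ball_R(x)$ with zero initial values, so the inequality holds inside the ball as well.
At $x'=x$ it reads $-E_H(t,x,y)\le e_R(t)$.
\end{proof}

\begin{theorem}[Main result]\label{thm:main}
Let $d\ge1$ and $\sigma,\kappa,\nu,\delta>0$.
Let $\De\subset\R^d$ be open, and let $D$ have distance at least $\delta/2$ from $\R^d\setminus\De$.
\begin{enumerate}
\item[(i)] Every positive boundary condition satisfies
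\begin{equation}\label{eq:main}
\|\cov_H-\cov\|_\infty\le\Err(\delta).
\end{equation}
Equality holds for Neumann conditions on $\De=\Ball_{\delta/2}$ with $D=\{0\}$.
\item[(ii)] Every admissible boundary condition satisfies $-\frac32\Err(\delta)\le\cov_H-\cov\le\Err(\delta)$ on $D\times D$.
For $d=1$, no constant smaller than $\frac32$ is valid for all $\delta$.
\item[(iii)] With $j_1<j_2<\dots$ the positive zeros of $J_{d/2}$,
\begin{equation}\label{eq:series}
\Err(\delta)=\frac{\eta^2}{|\Ball_{\delta/2}|}\bigg(1+\frac2d\sum_{k\ge1}\frac{1}{A(j_k)^2}\Big(1+\frac{4j_k^2}{\kappa^2\delta^2}\Big)^{-\alpha}\bigg)-\sigma^2 .
\end{equation}
As $\kappa\delta\to\infty$,
\begin{equation}\label{eq:asym}
\Err(\delta)=\frac{2\sqrt\pi}{\Gamma(d/2)}\Big(\frac{\kappa\delta}2\Big)^{\frac{d-1}2}\sigma^2\M_\nu(\kappa\delta)\,\Big(1+O\Big(\frac1{\kappa\delta}\Big)\Big).
\end{equation}
For all $\delta>0$, $\Err(\delta)$ lies between two positive multiples of $\big((\kappa\delta)^{-d}+(\kappa\delta)^{(d-1)/2}\big)\sigma^2\M_\nu(\kappa\delta)$.
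All constants depend only on $d$ and $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequalities in (i) and (ii) follow from \eqref{eq:errint} and Corollary~\ref{cor:heat} with $R=\delta/2$, because $w>0$.
The case of equality is the definition of $\Err$.

For the constant $\frac32$, take $\De=(-\delta,0)\cup(0,\delta)$ and $D=\{\pm\delta/2\}$.
Let $H$ be the periodic Laplacian of $(-\delta,\delta)$, conjugated with multiplication by $\operatorname{sign}x$.
This operator is admissible, and
\[
\cov_H(-\delta/2,\delta/2)=-\sum_{k\in\Z}\cov(|2k+1|\delta)\le-2\cov(\delta).
\]
The error is thus at least $3\cov(\delta)$, whereas $\Err(\delta)/\cov(\delta)\to2$ as $\delta\to\infty$ by \eqref{eq:asym}.

It remains to prove (iii).
Only the radial Neumann eigenfunctions of $\Ball_R$ contribute at the center.
These are the constant and the functions $A(j_k|x|/R)$, which have eigenvalues $j_k^2/R^2$ and squared norms $\frac d2|\Ball_R|A(j_k)^2$.
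This gives \eqref{eq:series}.

By Lemma~\ref{lem:ball}(iii), $e_R(t)=\Psi(q)p_0(t,\delta)$ with $q=\delta^2/(4t)$.
For every real $\gamma$, the integral \cite[\S6.22 (15)]{Watson} yields
\begin{equation}\label{eq:mom}
\int_0^\infty w(t)\,p_0(t,\delta)\,q^\gamma\dd t=\cov(\delta)\Big(\frac{\kappa\delta}2\Big)^\gamma\frac{K_{\nu-\gamma}(\kappa\delta)}{K_\nu(\kappa\delta)} .
\end{equation}
The last quotient is $1+O(1/(\kappa\delta))$ for large $\kappa\delta$.
Lemma~\ref{lem:ball}(iii) implies
\[
\Big|\Psi(q)-\frac{2\sqrt\pi}{\Gamma(d/2)}\,q^{(d-1)/2}\Big|\le c\,\big(q^{(d-3)/2}+q^{-d}\big)\qquad\text{for all }q>0,
\]
and \eqref{eq:asym} follows.
The same lemma shows that $\Psi(q)$ is comparable to $q^{-d/2}+q^{(d-1)/2}$.
As $\kappa\delta\to0$, the factor of $\cov(\delta)$ in \eqref{eq:mom} is of exact order $(\kappa\delta)^{-d}$ for $\gamma=-d/2$, and it stays bounded for $\gamma=(d-1)/2$.
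Together with \eqref{eq:asym} and continuity, this proves the two-sided bound.
\end{proof}

\begin{remark}
The sharpness of \eqref{eq:main} does not depend on $D$ being a point.
For $D=\Ball_\varepsilon$ and Neumann conditions on $\Ball_{\delta/2+\varepsilon}$, the error is at least $\Err(\delta+2\varepsilon)$.
This tends to $\Err(\delta)$ as $\varepsilon\to0$.
For fixed $\varepsilon$, its ratio to $\cov(\delta)$ grows like $\delta^{(d-1)/2}$.
So for $d\ge2$ no estimate of the form \eqref{eq:old}, with a constant independent of $\delta$, holds on balls.
\end{remark}

\begin{remark}
For $d=1,2,3$ the factor in front of $\sigma^2\M_\nu(\kappa\delta)$ in \eqref{eq:asym} is $2$, $\sqrt{2\pi\kappa\delta}$ and $2\kappa\delta$, respectively.
In general, $\Err(\delta)/\sigma^2$ is asymptotic to a multiple of $(\kappa\delta)^{\alpha-1}e^{-\kappa\delta}$.
The smallest window that guarantees an error of at most $\varepsilon\sigma^2$ in every geometry therefore satisfies
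$\kappa\delta=\log(1/\varepsilon)+(\alpha-1)\log\log(1/\varepsilon)+O(1)$ as $\varepsilon\to0$.
\end{remark}

\section{Further analyses}\label{sect:ext}

In the first two parts of this section we return to the geometry of \cite{KSSUW}:
\[
\De=(0,L)^d,\qquad D=[\delta/2,L-\delta/2]^d,\qquad L=\ell+\delta,\qquad\ell\ge0,\quad\delta>0 .
\]
For fixed $t$ we write $g(r)=(4\pi t)^{-1/2}e^{-r^2/(4t)}$.

\subsection{Boxes}

\begin{theorem}\label{thm:box}
For periodic conditions, and for Robin conditions with any measurable coefficient $0\le\beta\le\infty$ (in particular for Dirichlet, Neumann and mixed conditions),
\[
\|\cov_H-\cov\|_\infty\le\mathcal S:=\sum_{\substack{k\in\N_0^d,\ \epsilon\in\{0,1\}^d\\(k,\epsilon)\ne(0,0)}}\cov(|Lk+\delta\epsilon|).
\]
For Neumann conditions the error is at least $3^{-d}\mathcal S$, and it equals $\mathcal S$ if $\ell=0$.
\end{theorem}

\begin{proof}
As in \cite{LRL,KSSUW}, we use mirror images.
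The Neumann error $E_N$ is a sum of free kernels over all images, and the Dirichlet error $E_D$ is the same sum with signs.
Hence $|E_D|\le E_N$.
For Robin conditions $E_D\le E_H\le E_N$ by \cite{AW}.
It thus suffices to treat Neumann and periodic conditions, whose heat kernels are products of one-dimensional kernels.

In one dimension let $r=|x-y|\le\ell$ and
\[
h=\sum_{k\ge0}\big[g(kL+\delta)+g((k+1)L)\big].
\]
The periodic images lie at the distances $(k+1)L-r\ge kL+\delta$ and $(k+1)L+r\ge(k+1)L$, for $k\ge0$.
For Neumann conditions we may assume $\delta\le x+y\le L$ by symmetry.
The distances of the images are then $2kL$, $k\ge0$, plus one of
\[
x+y\ge\delta,\qquad2L-x-y\ge L,\qquad2L-r\ge L+\delta,\qquad2L+r\ge2L .
\]
In both cases the one-dimensional kernel lies between $g(r)$ and $g(r)+h$.
Expanding the product and using $g(r)\le g(0)$ gives
\[
0\le E_H(t,x,y)\le(g(0)+h)^d-g(0)^d=\sum_{(k,\epsilon)\ne(0,0)}p_0(t,|Lk+\delta\epsilon|).
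\]
Integration against $w$ proves the upper bound.

At $x=y=(\delta/2,\dots,\delta/2)$ we have $E_N=(g(0)+h_N)^d-g(0)^d$, where
\[
h_N=\sum_{k\ge0}\big[g(2kL+\delta)+g((2k+2)L-\delta)+2g((2k+2)L)\big].
\]
Since $h\le\sum_{k\ge0}[3g(2kL+\delta)+g((2k+2)L)]\le3h_N$, and $h=h_N$ for $\ell=0$, the remaining claims follow.
\end{proof}

\begin{remark}
Term by term, $\mathcal S<(2^d-1)\cov(\delta)+2^d\sum_{k\in\N_0^d\setminus\{0\}}\cov(L|k|)$.
The right-hand side is the bound of \cite[Cor.~3.1]{KSSUW}, which is in turn majorized there by \eqref{eq:old}.
Moreover $\mathcal S\le\sum_{k\in\Z^d\setminus\{0\}}\cov(\delta|k|)$ for every $\ell$, whereas \eqref{eq:old} diverges as $\ell\to0$.
\end{remark}

\subsection{Robin boundary conditions}
Let $\beta\in[0,\infty)$ be constant, and write $\cov_\beta$ for the Robin covariance.
The error is governed by the number
\[
\chi=\frac{\kappa-\beta}{\kappa+\beta}-\frac{(2\nu-1)\,\beta}{(\kappa+\beta)^2\,\delta}.
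\]

\begin{theorem}\label{thm:robin}
Fix $d$, $\nu$ and $\kappa$, and let $\delta\to\infty$.
\begin{enumerate}
\item[(i)] For fixed $\ell$, and uniformly in $\beta\ge0$,
\[
\frac{\|\cov_\beta-\cov\|_\infty}{\cov(\delta)}=d\,(1+e^{-2\kappa\ell})\,|\chi|+O\Big(\frac{|\chi|}{\kappa\delta}+\frac1{(\kappa\delta)^2}\Big).
\]
\item[(ii)] For fixed $\ell$, the choice $\beta=\kappa-(\nu-\frac12)/\delta$ gives $\|\cov_\beta-\cov\|_\infty=O\big((\kappa\delta)^{-2}\cov(\delta)\big)$.
If $d\ge2$ and $\ell>0$, this order is optimal: there is $c>0$ such that $\inf_{\beta\ge0}\|\cov_\beta-\cov\|_\infty\ge c\,(\kappa\delta)^{-2}\cov(\delta)$ for all large $\delta$.
\item[(iii)] For $\beta=\kappa$ we have $\|\cov_\beta-\cov\|_\infty=O\big((\kappa\delta)^{-1}\cov(\delta)\big)$, uniformly in $\ell\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling, let $\kappa=\sigma=1$.
Define $Tf(\xi)=f(\xi)-2\beta\int_0^\infty e^{-\beta u}f(\xi+u)\dd u$ for $\xi\ge0$.
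As $g$ is decreasing, $|T^ng|\le3^ng$.
The Robin heat kernel of $(0,L)$ is
\[
g(|x-y|)+\sum_{n\ge1}\sum_\pm(T^ng)(nL\pm r_n),\qquad
r_n=\begin{cases}x+y-L,&n\text{ odd},\\x-y,&n\text{ even}.\end{cases}
\]
Indeed, $g(\xi)$ has Laplace transform $e^{-\mu\xi}/(2\mu)$, on which $T$ acts as multiplication by the reflection coefficient $(\mu-\beta)/(\mu+\beta)$.
For large $s$ the series may be transformed termwise, and the result is the geometric series for the Robin Green's function of $s-\partial_x^2$.
For points of $D$ we have $|r_n|\le\ell$, so $nL\pm r_n\ge n\delta$.

By \cite[\S7.23]{Watson}, with a constant $c_\nu$,
\begin{equation}\label{eq:m}
m(r):=-\frac{\M_\nu'(r)}{\M_\nu(r)}=\frac{K_{\nu-1}(r)}{K_\nu(r)}=1-\frac{\nu-\frac12}r+\frac{c_\nu}{r^2}+O(r^{-3}).
\end{equation}
In particular, $\M_\nu(r)\le e^{-(r-\delta)/2}\M_\nu(\delta)$ for $r\ge\delta$ and large $\delta$.
Multiply the $d$ one-dimensional series and integrate against $w$.
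The terms with a multi-index $n\in\N_0^d$ contribute at most $2^d3^{n_1+\dots+n_d}\M_\nu(\delta|n|)$, and $|n|\ge\sqrt2$ if $n_1+\dots+n_d\ge2$.
Therefore, uniformly in $\beta$, $\ell$ and $x,y\in D$,
\begin{equation}\label{eq:single}
\cov_\beta(x,y)-\cov(x,y)=\sum_{i=1}^d\sum_\pm(Tf_{q_i})(\xi_i^\pm)+O\big(e^{-\delta/5}\M_\nu(\delta)\big),
\end{equation}
where
\[
f_q(\xi)=\M_\nu\big(\sqrt{\xi^2+q^2}\big),\qquad q_i^2=\sum_{j\ne i}(x_j-y_j)^2,\qquad
\xi_i^\pm=L\pm(x_i+y_i-L)\in[\delta,\delta+2\ell].
\]

Let $\ell$ be fixed, so that $q$ is bounded.
With $r=\sqrt{\xi^2+q^2}$, \eqref{eq:m} gives
\[
-\frac{f_q'(\xi)}{f_q(\xi)}=\frac\xi r\,m(r)=m(\xi)-\frac{q^2}{2\xi^2}+O(\xi^{-3}).
\]
We integrate from $\xi$ to $\xi+u$ and exponentiate.
Uniformly for $\xi\in[\delta,\delta+2\ell]$ and $u\ge0$, this yields
\begin{align*}
\frac{f_q(\xi+u)}{f_q(\xi)}&=e^{-u}\Big(1+\frac{(\nu-\frac12)u}\delta\Big)+O(\delta^{-2}e^{-u/2}),\\
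\frac{f_q(\xi+u)}{f_q(\xi)}-\frac{f_0(\xi+u)}{f_0(\xi)}&=\frac{q^2u}{2\delta^2}\,e^{-u}+O(\delta^{-3}e^{-u/2}).
\end{align*}
Hence $\chi_q:=Tf_q/f_q$ satisfies, uniformly in $\beta$,
\begin{equation}\label{eq:chi}
\chi_q(\xi)=\chi+O(\delta^{-2}),\qquad
\chi_q(\xi)-\chi_0(\xi)=-\frac{\beta q^2}{(1+\beta)^2\delta^2}+O(\delta^{-3}).
\end{equation}
Also $f_q(\xi)=e^{-(\xi-\delta)}\M_\nu(\delta)(1+O(\delta^{-1}))$ by \eqref{eq:m}.
The maximum of $\sum_{i,\pm}e^{-(\xi_i^\pm-\delta)}$ over $x,y\in D$ is $d(1+e^{-2\ell})$.
Inserting these facts in \eqref{eq:single} proves (i).

The coefficient in (ii) has $\chi=O(\delta^{-2})$, so the upper bound follows from (i).
So does the lower bound for $\beta\notin[\frac12,2]$, where $|\chi|\ge\frac14$ for large $\delta$.
Let $\beta\in[\frac12,2]$.
We evaluate \eqref{eq:single} first with $x=y$ at the center of $D$, and then with $x,y$ at the centers of two opposite faces of $D$.
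The double sum equals
\[
2d\,\chi_0(L)f_0(L)\qquad\text{and}\qquad2\chi_0(L)f_0(L)+2(d-1)\chi_\ell(L)f_\ell(L),
\]
respectively.
For $d\ge2$ it follows that $|\chi_0(L)|+|\chi_\ell(L)|\le c\,\|\cov_\beta-\cov\|_\infty/\M_\nu(\delta)+O(e^{-\delta/5})$.
By \eqref{eq:chi}, the left-hand side is at least $\frac29\ell^2\delta^{-2}-O(\delta^{-3})$.
This proves (ii).

For $\beta=1$, integration by parts gives $Tf_q(\xi)=-\int_0^\infty e^{-u}(f_q'+f_q)(\xi+u)\dd u$.
For all $\xi\ge\delta$ and all $q\ge0$,
\[
|f_q'(\xi)+f_q(\xi)|=\Big|1-\frac\xi r\,m(r)\Big|\M_\nu(r)
\le\frac{r-\delta+c}{\delta}\,e^{-(r-\delta)/2}\M_\nu(\delta)\le\frac{c'}\delta\,\M_\nu(\delta).
\]
Together with \eqref{eq:single}, this proves (iii).
\end{proof}

\begin{remark}
For $\beta=0$, part (i) shows that the exact asymptotic constant of the Neumann error is $d(1+e^{-2\kappa\ell})$.
The choice $\beta=\kappa$ multiplies this error by $|2\nu-1|/(4\kappa\delta)+O((\kappa\delta)^{-2})$.
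This is consistent with the experiments in \cite[\S5]{KSSUW}, where that choice was advantageous for moderate $\nu$ and much less so for $\nu=50$.
\end{remark}

\subsection{Anisotropic Mat\'ern covariance}
Let $\Theta$ be symmetric positive definite.
The covariance $\cov(|\Theta^{-1/2}(x-y)|)$ corresponds to \eqref{eq:spde} with $\nabla\cdot\Theta\nabla$ in place of $\Delta$ and $\eta^2\sqrt{\det\Theta}$ in place of $\eta^2$.
The substitution $x\mapsto\Theta^{-1/2}x$ turns every nonnegative self-adjoint realization of $-\nabla\cdot\Theta\nabla$ on an open set $\De$ into an admissible boundary condition on $\Theta^{-1/2}\De$, and it preserves positivity.
Theorem~\ref{thm:main} therefore holds unchanged when distances are measured in the norm $|\Theta^{-1/2}\cdot|$, and the extremal domain is an ellipsoid.
This includes boxes with nondiagonal $\Theta$, on which products of sines or cosines no longer diagonalize the operator.

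\section{Conclusions}\label{sect:concl}
The worst covariance error of the window technique, over all domains and all positive boundary conditions, is the explicit quantity $\Err(\delta)$, and it is attained by the Neumann ball.
For large windows it exceeds the Neumann error on a box by a factor of order $(\kappa\delta)^{(d-1)/2}$.
On a box, the Robin coefficient $\kappa$ gains one power of $\kappa\delta$, and for a fixed domain of interest the coefficient $\kappa-(\nu-\frac12)/\delta$ gains two.
We have not determined the best lower bound for boundary conditions that fail to be positive when $d\ge2$, nor what can be gained from Robin coefficients that vary along the boundary.

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:cm}
Let $0\le\rho<r$.
\begin{enumerate}
\item[(i)] $0\preceq b_\rho/b_r\preceq a_\rho/a_r$, and $1/a_r\succeq0$, $\mu/b_r\succeq0$.
\item[(ii)] Each of the functions $f=b_r^{-2}$ and $f=b_r^{-2}-a_r^{-2}$ satisfies $0\preceq(a_\rho/a_r)f\preceq f$.
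\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be Brownian motion with generator $\Delta$, started at a point $x$ with $|x|=\rho$, and let $\tau$ be its exit time from $\Ball_r$.
The function $a(\mu|x|)$ solves $\Delta u=su$, and so do the components of its gradient $\mu\,b(\mu|x|)\,x/|x|$.
Optional stopping gives
\[
\frac{a_\rho}{a_r}=\mathbb E\,e^{-s\tau},\qquad
\frac{b_\rho}{b_r}=\mathbb E\Big[e^{-s\tau}\,\frac{X_\tau\cdot x}{r\rho}\Big]\quad(\rho>0).
\]
Hence $a_\rho/a_r\succeq0$ and $b_\rho/b_r\preceq a_\rho/a_r$.
The case $\rho=0$ gives $1/a_r\succeq0$.
The power series show that $b(\lambda)=\lambda a^*(\lambda)/d$, where $a^*$ is the function $a$ for dimension $d+2$.
Thus $b_\rho/b_r=(\rho/r)\,a^*_\rho/a^*_r\succeq0$ and $\mu/b_r=d/(ra^*_r)\succeq0$.
This proves (i).

For (ii) it suffices to show that $sf\succeq0$.
Indeed, then $f=s^{-1}\cdot sf\succeq0$, and
\[
f-\frac{a_\rho}{a_r}f=sf\cdot\int_0^\infty e^{-st}\,\mathbb P(\tau>t)\dd t\succeq0 .
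\]
By (i), $sb_r^{-2}=(\mu/b_r)^2\succeq0$.
Since $s(b_r^{-2}-a_r^{-2})=sb_r^{-2}(1-b_r^2/a_r^2)$, it remains to check that $1-b_r^2/a_r^2\succeq0$.
For $d=1$ this function is $a_r^{-2}$.
For $d\ge2$ we use the expansion $b(\lambda)/a(\lambda)=\sum_k2\lambda/(\lambda^2+\lambda_k^2)$ over the positive zeros $\lambda_k$ of $J_{d/2-1}$ \cite[\S15.41]{Watson}.
With \eqref{eq:ode} it yields
\[
1-\frac{b^2}{a^2}=\Big(\frac ba\Big)'+\frac{d-1}\lambda\,\frac ba
=\sum_k\Big(\frac{4\lambda_k^2}{(\lambda^2+\lambda_k^2)^2}+\frac{2(d-2)}{\lambda^2+\lambda_k^2}\Big).
\]
For $\lambda^2=r^2s$, every term is completely monotone in $s$.
\end{proof}

\begin{lemma}[The Neumann ball]\label{lem:ball}
Let $v(t,x)=E_{N_R}(t,x,0)$, so that $e_R(t)=v(t,0)$.
\begin{enumerate}
\item[(i)] The Laplace transform of $e_R$ is
\[
\widetilde e_R=\frac{2\mu^{d-2}}{(4\pi)^{d/2}\Gamma(d/2)}\,\frac{K_{d/2}(\mu R)}{I_{d/2}(\mu R)}
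=\frac1\omega\int_R^\infty\frac{\mathrm dr}{r^{d-1}b_r^2}.
\]
\item[(ii)] For $|x|=R$ we have $v(t,x)\ge\sup_{0<t'\le t}p_0(t',R)$.
\item[(iii)] We have $e_R(t)=\Psi(R^2/t)\,p_0(t,2R)$, with a continuous function $\Psi\ge1$ that depends only on $d$.
As $q\to0$, $q^{d/2}\Psi(q)$ has a finite positive limit, and
\[
\Psi(q)=\frac{2\sqrt\pi}{\Gamma(d/2)}\,q^{(d-1)/2}\big(1+O(q^{-1})\big)\qquad(q\to\infty).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $v$ is radial and solves the heat equation in $\Ball_R$, with zero initial values and boundary data $\partial_nv=\frac R{2t}\,p_0(t,R)$.
Its Laplace transform is therefore $\widetilde e_R\,a(\mu|x|)$, where
\[
\widetilde e_R=-\frac{G'(R)}{\mu b_R},\qquad G(r)=(2\pi)^{-d/2}(\mu/r)^{d/2-1}K_{d/2-1}(\mu r),
\]
and $G(r)$ is the transform of $p_0(\cdot,r)$.
This is the first formula in (i).
The Wronskian of the radial solutions $G(r)$ and $a_r$ is
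\begin{equation}\label{eq:wronski}
\mu\,G(r)\,b_r-G'(r)\,a_r=\frac1{\omega r^{d-1}} .
\end{equation}
With \eqref{eq:ode} and $G''=sG-(d-1)G'/r$, this gives $\partial_R\widetilde e_R=-1/(\omega R^{d-1}b_R^2)$.
As $\widetilde e_R\to0$ for $R\to\infty$, the second formula follows.

For (ii), fix a unit vector $\theta$ and put $v_1(t,x)=p_0(t,|x-2R\theta|)$.
This function also solves the heat equation in $\Ball_R$ with zero initial values.
For $|x|=R$ we have $|x-2R\theta|\ge R$, and so
\[
\partial_nv_1=\frac{2\theta\cdot x-R}{2t}\,v_1\le\frac R{2t}\,p_0(t,R)=\partial_nv .
\]
The comparison principle gives $v\ge v_1$. In particular,
\begin{equation}\label{eq:image}
e_R(t)\ge p_0(t,2R),\qquad n(t):=p_0(t,R)+v(t,R\theta)\ge2p_0(t,R).
\end{equation}
By \eqref{eq:wronski}, the transform of $n$ is $G(R)+\widetilde e_Ra_R=(\omega R^{d-1}s)^{-1}\mu/b_R$.
Since $\mu/b_R\succeq0$, the function $n$ is nondecreasing.
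Hence $n(t)\ge2\sup_{t'\le t}p_0(t',R)$, and subtracting $p_0(t,R)$ proves (ii).

In (iii), the form of $e_R$ follows by scaling, and $\Psi\ge1$ by \eqref{eq:image}.
The behavior as $q\to0$ follows from $e_R(t)\to1/|\Ball_R|$ as $t\to\infty$.
For large $q=R^2/t$ we invert the transform in (i).
The function $I_{d/2}$ has no zeros in the open right half-plane, and by \cite[\S7.23]{Watson}
\[
\frac{K_{d/2}(\zeta)}{I_{d/2}(\zeta)}=\pi e^{-2\zeta}\Big(1+O\Big(\frac1{\operatorname{Re}\zeta}\Big)\Big)\qquad(\operatorname{Re}\zeta\to\infty),
\]
uniformly in $\operatorname{Im}\zeta$.
In the inversion integral $e_R(t)=\frac1{\pi\img}\int e^{t\mu^2}\,\widetilde e_R\,\mu\dd\mu$ we may thus move the contour to the line $\mu R=q+\img\sqrt q\,u$, $u\in\R$.
On this line $t\mu^2-2\mu R=-q-u^2$, and we obtain
\[
e_R(t)=\frac{2\sqrt q\,e^{-q}}{(4\pi)^{d/2}\Gamma(d/2)R^d}\int_\R(q+\img\sqrt q\,u)^{d-1}e^{-u^2}\big(1+O(q^{-1})\big)\dd u .
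\]
The integral equals $\sqrt\pi\,q^{d-1}(1+O(q^{-1}))$.
Since $p_0(t,2R)=(4\pi)^{-d/2}R^{-d}q^{d/2}e^{-q}$, this proves (iii).
\end{proof}

\end{document}
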